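\documentclass[oneside,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FP}{\mathcal{E}}

\title[Simulation of conditioned MBGW forests: a short proof]{A Short Proof of the Simulation Theorem for Size-Constrained Multitype Bienaym\'e--Galton--Watson Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angtuncio Hern\'andez showed how to sample a multitype Bienaym\'e--Galton--Watson forest conditioned on its number of individuals of each type, using a multidimensional Vervaat transform. We give a short, self-contained proof of his theorem. It includes a proof of the multivariate cyclic lemma of Chaumont and Liu, on which the original argument rests. After a bridge is extended periodically, its good shifts become ladder times, and every level in $\Z^d$ has exactly one ladder time or none has any. The determinant in the cyclic lemma is then the index of a lattice. The assumptions of irreducibility, non-degeneracy and (sub)criticality are not needed.
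\end{abstract}

\maketitle

\section{Introduction}

A \emph{multitype Bienaym\'e--Galton--Watson forest} (MBGW forest) records the genealogy of a population with $d$ types, in which the offspring law of an individual depends on its type. Conditioning on $r_i$ roots and $n_i$ individuals of each type $i$ gives the CMBGW$(n,r)$ forest. This paper concerns its exact simulation.

For one type, Devroye \cite{Dev12} draws the degree sequence by rejection, lists the degrees in random order, and rotates the resulting bridge into an excursion. The cycle lemma \cite{DM47} justifies the last step; see also \cite{BM14}. For linear-time samplers of multitype trees under a single size constraint, see \cite{BD26} and the references there.

Angtuncio Hern\'andez \cite{AH} extended Devroye's method to a prescribed size for every type. His main result \cite[Theorem 2]{AH} gives the exact law of the rotated bridge. Its proof uses three results of Chaumont and Liu \cite{CL16}: the multivariate cyclic lemma (Lemma 3.3), the joint law of the population sizes and the parent--child counts (Theorem 1.2), and the expansion of a determinant over elementary forests (Lemma 4.5). To these it adds a count of the preimages of the Vervaat transform, a column-by-column summation of the forest expansion, and computations with multinomial coefficients. The main difficulty lies in the cyclic lemma, whose proof has a section of its own in \cite{CL16}.

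We prove the theorem without assuming any of these results. There are four steps:
\begin{enumerate}
\item extend a bridge periodically to all times in $\Z^d$, and identify its good shifts with its ladder times;
\item match ladder times with levels in $\Z^d$, so that good shifts correspond to the cosets of a lattice;
\item average over shifts to find the law of the Vervaat transform;
\item exchange a determinant and an expectation, using independence of the columns.
\end{enumerate}
Steps (1) and (2) prove the cyclic lemma. They apply one elementary fixed-point argument twice, and involve neither the matrix-tree theorem nor any manipulation of forests. The running-time estimates of \cite{AH} are separate statements and are not treated here.

Several ingredients come from earlier work. Lemma \ref{lemFix} is the Knaster--Tarski argument \cite{Tar55}. For nonnegative times it gives the known existence of smallest solutions, see \cite[Lemma 2.2]{CL16} and \cite[Lemma 2.1]{CM20}. The positivity used in Lemma \ref{lemOnto} is a standard property of M-matrices \cite{FP62}. Step (3) is the usual passage from a cycle lemma to a ballot theorem, and Step (4) is a shorter form of the column summation in \cite{AH}.

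Counting configurations by the cokernel of a Laplacian goes back to Dhar's work on sandpiles \cite{Dha90}. The closest argument in spirit is that of Bond and Levine \cite{BL16} for abelian networks. A periodic bridge can be viewed as such a network, with goodness playing the role of their burning test \cite[Theorem 5.5]{BL16}. Our contribution is the direct argument with ladder times, which needs none of that theory and which we have not seen elsewhere. Bacher and Schaeffer \cite{BS13} also gave a multitype cycle lemma, aimed at Lagrange inversion; we were unable to consult their text to compare the arguments.

\textit{Organization of the paper:} Section \ref{secMain} contains the definitions and statements. Section \ref{secCyc} carries out Steps (1)--(3), Section \ref{secLaw} carries out Step (4), and Section \ref{secSim} deduces the simulation theorem.

\section{Main results}\label{secMain}

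\subsection{Coding multitype forests}

Vectors are rows, $e_1,\dots,e_d$ is the standard basis, and $[d]=\{1,\dots,d\}$. Inequalities between vectors or matrices are entrywise, and $m<n$ means $m\le n$ and $m\ne n$. We write $\#m=m_1+\dots+m_d$. Throughout, we fix $n\in\{1,2,\dots\}^d$ and $r\in\Z_+^d\setminus\{0\}$ with $r\le n$, and put $D=\operatorname{diag}(n_1,\dots,n_d)$.

A \emph{path} $x$ consists of $d$ sequences $x^{(i)}_t=(x^{i,1}_t,\dots,x^{i,d}_t)\in\Z^d$, $0\le t\le n_i$, which start at $0$ and satisfy
\begin{equation}\label{eqStep}
x^{(i)}_t-x^{(i)}_{t-1}+e_i\in\Z_+^d .
\end{equation}
The vector in \eqref{eqStep} is read as the offspring of the $t$-th individual of type $i$. Set
\[
k(x)=\big(x^{i,j}_{n_i}\big)_{i,j\in[d]},\qquad G_x(m)=-\sum_{i=1}^d x^{(i)}_{m_i}.
\]

\begin{defi}
A path $x$ is a \emph{bridge} if $G_x(n)=r$. It is a \emph{first-passage bridge} if, in addition, $G_x(m)\ne r$ whenever $0\le m<n$. We write $\FP$ for the set of first-passage bridges.
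\end{defi}

There are finitely many bridges, since the entries of their offspring vectors add up to $\#n-\#r$. By \cite[Theorem 2.7]{CL16}, the breadth-first coding is a bijection onto $\FP$ from the plane forests with $r_i$ roots and $n_i$ individuals of each type $i$, where roots and siblings are sorted by type. This serves only to translate our statements from paths to forests. No proof below depends on it.

\subsection{Cyclic shifts and forests with a given degree sequence}

Extend a bridge $x$ to all $t\in\Z$ by the rule $x^{(i)}_{t+n_i}=x^{(i)}_t+x^{(i)}_{n_i}$. Then \eqref{eqStep} holds for all $t$, and $G_x$ is defined on $\Z^d$. For $q\in\Z^d$, the \emph{cyclic shift} $\theta_qx$ is given by
\[
(\theta_qx)^{(i)}_t=x^{(i)}_{q_i+t}-x^{(i)}_{q_i}.
\]
It is a bridge with the same matrix $k$, and it depends only on the residues of the $q_i$ modulo $n_i$. Let $Q=\prod_i\{0,\dots,n_i-1\}$. A \emph{good shift} of $x$ is a $q\in Q$ such that $\theta_qx\in\FP$.

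\begin{teo}[Multivariate cyclic lemma]\label{teoCyc}
Every bridge $x$ has exactly $\det(-k(x))$ good shifts. If this number is not zero, then $q\mapsto G_x(q)$ induces a bijection from the good shifts onto $\Z^d/\Z^dk(x)$, the quotient of $\Z^d$ by the lattice spanned by the rows of $k(x)$.
\end{teo}

The count is due to Chaumont and Liu \cite[Lemma 3.3]{CL16}. We obtain it from the bijection.

\begin{defi}[Vervaat transform, after \cite{AH}]
Given a bridge $x$, let $U$ be uniform on $\{1,\dots,\det(-k(x))\}$. Put $V(x,U)=\theta_qx$, where $q$ is the $U$-th good shift in lexicographic order. If $\det(-k(x))=0$, the transform \emph{fails} and returns no path.
\end{defi}

The \emph{degree sequence} $s$ of a path records, for all $i,j\in[d]$ and $h\ge0$, how many individuals of type $i$ have $h$ children of type $j$. It determines $k$, and hence whether the path is a bridge. Given $s$, list for each pair $(i,j)$ the $n_i$ prescribed numbers of children in uniformly random order, independently over the pairs. The resulting path $W^{b,s}$ is uniform among the paths with degree sequence $s$.

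\begin{coro}[{\cite[Theorem 1]{AH}}]\label{corDeg}
Let $s$ be the degree sequence of a bridge with $\det(-k)>0$. Then $V(W^{b,s},U)$ is uniform among the elements of $\FP$ with degree sequence $s$.
\end{coro}

\subsection{Simulation of forests conditioned on the size of each type}

Let $\mu_1,\dots,\mu_d$ be offspring laws on $\Z_+^d$. Let $X$ be the random path whose offspring vectors \eqref{eqStep} are independent, with law $\mu_i$ for type $i$. As in \cite{AH}, $\{T_r=n\}$ is the event that $n$ is the smallest solution of $G_X(m)=r$, that is, the event $\{X\in\FP\}$. A finite forest has the same probability under the MBGW law as its coding path has under the law of $X$. Hence $\p(T_r=n)$ is the probability that the forest has sizes $n$, and $X$ conditioned on $T_r=n$ codes the CMBGW$(n,r)$ forest.

Define the events
\[
A_j=\Big\{\sum_{i=1}^dX^{i,j}_{n_i}=-r_j\Big\},\qquad A=\bigcap_{j=1}^dA_j=\{X\text{ is a bridge}\}.
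\]
We assume $\p(A)>0$, and let $\widehat k$ be the matrix with entries
\[
\widehat k_{i,j}=\E\big(X^{i,j}_{n_i}\bigm| A_j\big).
\]
Its $j$-th column sums to $-r_j$, so its diagonal agrees with the one defined in \cite{AH}. The two hypotheses of that paper are as follows.
\begin{description}
\item[H1] Each $\mu_i$ is a product measure $\mu_{i,1}\otimes\dots\otimes\mu_{i,d}$.
\item[H2] For $i\ne j$, we have $\widehat k_{i,j}=n_i(n_j-r_j)/\#n$.
\end{description}

\begin{teo}[{Simulation theorem, \cite[Theorem 2]{AH}}]\label{teoMain}
Assume \textbf{H1} and $\p(T_r=n)>0$. Draw independent multinomial vectors $(N_{i,j}(h))_{h\ge0}$ with parameters $(n_i;\mu_{i,j})$, for $i,j\in[d]$, and repeat until
\begin{equation}\label{eqStop}
r_j+\sum_{i=1}^d\sum_{h\ge0}hN_{i,j}(h)=n_j\qquad\text{for every }j.
\end{equation}
Let $S$ be the degree sequence obtained. Then, for every $w\in\FP$,
\begin{equation}\label{eqMain}
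\p\big(V(W^{b,S},U)=w\big)=\frac{\det(-\widehat k)}{\det(-k(w))}\,\p(X=w\mid T_r=n).
\end{equation}
If \textbf{H2} also holds, then $\det(-\widehat k)=\frac{\#r}{\#n}\prod_in_i$, and so
\[
\p\big(V(W^{b,S},U)=w\big)=\frac{\#r}{\#n}\,\frac{\prod_in_i}{\det(-k(w))}\,\p(X=w\mid T_r=n).
\]
\end{teo}

\begin{remark}
The statement in \cite{AH} also assumes that the forest is irreducible, non-degenerate and (sub)critical. Its stopping rule is \eqref{eqStop}, which allows $\det(-k)=0$, so the transform can fail there as well. For instance, take $n=(1,1)$ and $r=(1,0)$, and let the only child be of type $2$ with a parent of type $2$. Thus \eqref{eqMain} may have total mass less than one. The next step discards the failures.
\end{remark}

\begin{coro}[{Exactness of \cite[Algorithm 1]{AH}}]\label{corAlg}
In the setting of Theorem \ref{teoMain}, keep $S$ with probability $\det(-k)/\prod_in_i$, where $k$ is its matrix, and otherwise start again. For the sequence finally kept, $V(W^{b,S},U)$ has the law of $X$ given $T_r=n$.
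\end{coro}

\subsection{Law of the number of individuals of each type}

On the way to Theorem \ref{teoMain} we recover the multitype Otter--Dwass formula of \cite[Theorem 4]{AH}.

\begin{teo}\label{teoLaw}
Under \textbf{H1},
\begin{equation}\label{eqLaw}
\p(T_r=n)=\frac{\det(-\widehat k)}{\prod_in_i}\,\p(A),\qquad\text{and}\qquad \p(A)=\prod_{j=1}^d\p(A_j).
\end{equation}
Under \textbf{H2}, $\det(-\widehat k)=\frac{\#r}{\#n}\prod_in_i$.
\end{teo}

\section{Cyclic shifts of a bridge}\label{secCyc}

\subsection{Proof of the multivariate cyclic lemma}

Fix a bridge $x$, and write $G=G_x$ and $L=-k(x)$. We have $G(0)=0$. By periodicity,
\begin{equation}\label{eqPer}
G(m+aD)=G(m)+aL\quad(m,a\in\Z^d),\qquad\text{in particular}\qquad G(m+n)=G(m)+r.
\end{equation}
By \eqref{eqStep}, the map $m\mapsto m-G(m)$ is nondecreasing on $\Z^d$: raising $m_i$ by one adds an offspring vector.

\begin{lemma}\label{lemFix}
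Let either $\Omega=\Z^d$ and $v\in\Z^d$, or $\Omega=\Z_+^d$ and $v\in\Z_+^d$. If the set $H=\{m\in\Omega:G(m)\ge v\}$ is nonempty and bounded below, then it has a least element $t$, and $G(t)=v$.
\end{lemma}

\begin{proof}
The map $\Phi(m)=v+m-G(m)$ is nondecreasing. It sends $\Omega$ into $\Omega$, because $\Phi(0)=v$, and $H=\{m\in\Omega:\Phi(m)\le m\}$. Let $t\in\Omega$ be the entrywise infimum of $H$. For every $m\in H$ we have $\Phi(t)\le\Phi(m)\le m$. Hence $\Phi(t)\le t$, that is, $t\in H$. Applying $\Phi$ once more gives $\Phi(t)\in H$, so $t\le\Phi(t)$. Therefore $\Phi(t)=t$.
\end{proof}

\begin{defi}
A point $q\in\Z^d$ is a \emph{ladder time} if every $p\in\Z^d$ with $G(p)\ge G(q)$ satisfies $p\ge q$.
\end{defi}

For $d=1$, these are the times at which the two-sided walk $x$ reaches a new strict minimum.

\begin{lemma}\label{lemLadder}
For $q\in\Z^d$, we have $\theta_qx\in\FP$ if and only if $q$ is a ladder time.
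\end{lemma}

\begin{proof}
Since $G_{\theta_qx}(m)=G(q+m)-G(q)$, we may replace $x$ by $\theta_qx$ and assume $q=0$.

Suppose that $0$ is a ladder time. If $G(m)=r$, then $G(m-n)=0$ by \eqref{eqPer}, so $m\ge n$. Thus $x\in\FP$.

Conversely, suppose that $x\in\FP$. The set $\{m\ge0:G(m)\ge r\}$ contains $n$. By Lemma \ref{lemFix} it has a least element $t\le n$, with $G(t)=r$. Since $x\in\FP$, we have $t=n$. In other words,
\begin{equation}\label{eqLeast}
m\ge0\text{ and }G(m)\ge r\quad\Longrightarrow\quad m\ge n.
\end{equation}
Now let $G(p)\ge0$, and let $h$ be the least nonnegative integer with $p+hn\ge0$. If $h\ge1$, then $G(p+hn)\ge hr\ge r$. So \eqref{eqLeast} gives $p+(h-1)n\ge0$, contrary to the choice of $h$. Hence $h=0$ and $p\ge0$.
\end{proof}

\begin{lemma}\label{lemOnto}
We have $\det L\ge0$. If $\det L\ne0$, then every $v\in\Z^d$ is the value of $G$ at some ladder time.
\end{lemma}

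\begin{proof}
Write $L=(I-M)D$. The matrix $MD=D+k(x)$ is nonnegative by \eqref{eqStep}, and its $j$-th column sums to $n_j-r_j$. So $M\ge0$ has column sums at most one. For $0\le\lambda<1$, the matrix $I-\lambda M$ therefore has the nonnegative inverse $\sum_{h\ge0}\lambda^hM^h$. Its determinant equals $1$ at $\lambda=0$ and does not vanish on $[0,1)$. Letting $\lambda\uparrow1$ shows that $\det L\ge0$, and that $L^{-1}\ge0$ if $\det L\ne0$.

Assume $\det L\ne0$, and let $H=\{m\in\Z^d:G(m)\ge v\}$. The values of $G$ include the full-rank lattice $\Z^dL$, so $H$ is nonempty. By \eqref{eqPer}, the function $G(m)-mD^{-1}L$ is periodic, so it is bounded above by some vector $b$. Each $m\in H$ then satisfies $mD^{-1}L\ge v-b$. Multiplying on the right by $L^{-1}D\ge0$ gives $m\ge(v-b)L^{-1}D$. By Lemma \ref{lemFix}, $H$ has a least element $q$ and $G(q)=v$. This says that $q$ is a ladder time.
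\end{proof}

\begin{proof}[Proof of Theorem \ref{teoCyc}]
Let $\Lambda$ be the set of ladder times. By definition, $G$ is injective on $\Lambda$. By \eqref{eqPer}, $\Lambda$ is invariant under translation by $\Z^dD$. Each orbit meets $Q$ exactly once, so by Lemma \ref{lemLadder} the orbits correspond to the good shifts.

If $\det L\ne0$, then $G:\Lambda\to\Z^d$ is a bijection by Lemma \ref{lemOnto}. It turns translation by $aD$ into translation by $aL$. It therefore induces a bijection from the orbits onto $\Z^d/\Z^dL$, which has $|\det L|=\det L$ elements.

If $\det L=0$, choose $a\in\Z^d\setminus\{0\}$ with $aL=0$. For $q\in\Lambda$, the point $q+aD$ would be a second ladder time with the same value of $G$. So $\Lambda$ is empty.
\end{proof}

\begin{example}
Let $n=(2,2)$ and $r=(1,0)$. Give the type $1$ individuals the offspring $(0,2),(0,0)$, and the type $2$ individuals the offspring $(1,0),(0,0)$. The rows of $L$ are $(2,-2)$ and $(-1,2)$, and they span $\Z\times2\Z$. The good shifts are $(0,0)$ and $(0,1)$. There $G$ equals $(0,0)$ and $(-1,1)$, one value in each coset.
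\end{example}

\subsection{The Vervaat transform of a random bridge}

\begin{lemma}\label{lemAvg}
Let $B$ be a random bridge such that $\theta_qB$ has the law of $B$ for every $q\in Q$. Then
\begin{align}
\p\big(V(B,U)=w\big)&=\frac{\prod_in_i}{\det(-k(w))}\,\p(B=w)\qquad(w\in\FP),\label{eqV}\\
\p(B\in\FP)&=\frac{\E\det(-k(B))}{\prod_in_i}.\label{eqBallot}
\end{align}
\end{lemma}

\begin{proof}
Let $w\in\FP$ and $q\in Q$. On the event $\{\theta_qB=w\}$, the shift $q$ is good for $B$ and $k(B)=k(w)$. So the transform selects $q$ with conditional probability $1/\det(-k(w))$. This event has probability $\p(B=w)$, and summing over the $\prod_in_i$ values of $q$ gives \eqref{eqV}. For \eqref{eqBallot}, sum the identity $\p(B\in\FP)=\p(\theta_qB\in\FP)$ over $q\in Q$ and apply Theorem \ref{teoCyc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corDeg}]
Shifts preserve degree sequences, so Lemma \ref{lemAvg} applies to $B=W^{b,s}$. The right side of \eqref{eqV} is the same for all $w\in\FP$ with degree sequence $s$, and is zero for the others.
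\end{proof}

\section{Law of the number of individuals by types}\label{secLaw}

From now on, $B$ has the law of $X$ given $A$. A shift permutes the i.i.d.\ offspring vectors of each type and preserves $A$, so Lemma \ref{lemAvg} applies to $B$.

\begin{proof}[Proof of Theorem \ref{teoLaw}]
Under \textbf{H1}, the columns of $k(X)$ are independent, and $A_j$ depends only on column $j$. Hence $\p(A)=\prod_j\p(A_j)$. For the same reason, the columns of $k(B)$ are independent and $\E\,k(B)=\widehat k$. Each monomial of a determinant takes one factor from each column, so
\[
\E\det(-k(B))=\det(-\widehat k).
\]
Since $\p(T_r=n)=\p(A)\,\p(B\in\FP)$, formula \eqref{eqLaw} follows from \eqref{eqBallot}.

Under \textbf{H2}, the matrices $D+\widehat k$ and $n^{\top}(n-r)/\#n$ agree off the diagonal. Both have column sums $n-r$, so they are equal. The identity $\det(I-u^\top v)=1-vu^\top$ now gives
\[
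\det(-\widehat k)=\det D\cdot\Big(1-\frac{(n-r)D^{-1}n^\top}{\#n}\Big)=\frac{\#r}{\#n}\prod_in_i.\qedhere
\]
\end{proof}

\section{Simulation of CMBGW forests}\label{secSim}

\begin{proof}[Proof of Theorem \ref{teoMain}]
The multiplicities in an i.i.d.\ sample are multinomial, and given the multiplicities, all orderings are equally likely. Under \textbf{H1}, drawing the multinomial vectors once and ordering them at random therefore produces a copy of $X$. Condition \eqref{eqStop} is the event $A$, and it depends only on the multiplicities. So $W^{b,S}$ has the law of $B$. For $w\in\FP$, formulas \eqref{eqV} and \eqref{eqLaw} give
\[
\p\big(V(W^{b,S},U)=w\big)=\frac{\prod_in_i}{\det(-k(w))}\,\frac{\p(X=w)}{\p(A)}=\frac{\det(-\widehat k)}{\det(-k(w))}\,\frac{\p(X=w)}{\p(T_r=n)}.
\]
This is \eqref{eqMain}. The value of $\det(-\widehat k)$ under \textbf{H2} was found in Theorem \ref{teoLaw}.
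\end{proof}

\begin{proof}[Proof of Corollary \ref{corAlg}]
By Theorem \ref{teoCyc}, $\det(-k)/\prod_in_i$ is the proportion of good shifts, so it lies in $[0,1]$. By \eqref{eqV}, one round keeps $S$ and outputs $w\in\FP$ with probability $\p(B=w)=\p(X=w)/\p(A)$. These probabilities have a positive sum, and normalizing them gives $\p(X=w\mid T_r=n)$.
\end{proof}

\end{document}
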